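\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ta}[1]{#1^{[2]}}
\newcommand{\tamc}[1]{\ta{\mc{#1}}}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\pfend}{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Stability of tautological bundles on the Hilbert square via the K\"unneth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wandel proved that on the Hilbert square of a regular surface the tautological sheaf $\tamc{F}$ is $\mu$-stable for suitable polarisations, provided that $c_1(\mc{F})\neq0$ and that $\mc{F}$ is torsion-free of rank one or a $\mu$-stable bundle of rank two. We give a short proof. The K\"unneth formula turns the determinant of a subsheaf of $\tamc{F}$ into two maps from one line bundle to exterior powers of $\mc{F}$. The sum of the two resulting degree bounds is the required slope inequality.
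\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Tautological bundles are a basic source of stable bundles on Hilbert schemes of points and hence, for K3 surfaces, on hyperk\"ahler manifolds. Let $(X,H)$ be a polarised smooth projective surface. On the Hilbert square $\ta{X}$ the divisor $H$ induces a nef class $L$ and, for large $N$, ample classes $H_N=NL-\delta$. Building on work of Mistretta on curves, Schlickewei \cite{Schl} proved that $\tamc{F}$ is stable for polarisations of this kind if $\mc{F}$ is a line bundle with $h^0(\mc{F})\geq2$. Assuming $H^1(X,\mc{O}_X)=0$, Wandel \cite[Thms.\ 4.2 and 4.4]{Wan} proved $\mu_{H_N}$-stability for $N\gg0$ whenever $c_1(\mc{F})\neq0$ and $\mc{F}$ is torsion-free of rank one or a $\mu_H$-stable bundle of rank two. This is Theorem \ref{main} below. His proof treats subsheaves of rank one, two and three by different arguments, with three subcases in rank two.

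Stapleton \cite{Sta} extended the result to all ranks, all surfaces and any number of points. He shows that the pullbacks of $\mc{F}$ to the cartesian product are stable, which takes a separate argument with restrictions to curves and slopes with respect to curve classes. He then analyses an equivariant subsheaf of their direct sum through a stable subsheaf of maximal slope, and finally perturbs $L$ into the ample cone. The generalisation by Krug, Reede and Zhang \cite{KRZ} also rests on a stability theorem on the product.

The proof given here needs no stability on the product, no equivariant stability and no subsheaves of maximal slope, and it treats subsheaves of all ranks at once. From a subsheaf of $\tamc{F}$ of rank $s$ we keep only its determinant. Away from the diagonal this has the form $\mc{G}\boxtimes\mc{G}$, and the K\"unneth formula yields non-zero maps
\[\mc{G}\to\Lambda^i\mc{F},\qquad \mc{G}\to\Lambda^j\mc{F},\qquad i+j=s,\]
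on the surface. The targets are among $\mc{O}_X$, $\mc{F}$ and $\det\mc{F}$, so the definition of stability bounds the degree of $\mc{G}$ twice. Adding the bounds gives $\mu_L$-stability. The proof is complete at the end of Section \ref{seclow}. Section \ref{sechigh} is a supplement showing that the method works in every rank.

The simplification lies in this use of the determinant; the ingredients have earlier sources. Discarding the diagonal and working with $L$ is as in \cite[Sect.\ 1]{Sta}. For subsheaves of rank one a K\"unneth-type argument is already in \cite[Prop.\ 3.1]{Wan}. Testing stability on exterior powers is the idea of Hoppe's criterion \cite{Hop}, and exterior powers of tautological bundles have been studied through the cartesian product by Scala \cite{Sca} and Krug \cite{Kru} in order to compute cohomology. The passage from $L$ to $H_N$ (Lemma \ref{perturb}) is known: it is a case of \cite[Prop.\ 4.17]{GKPT}, and a similar estimate appears in \cite{Schl}. We include its short proof, so that only textbook facts and the standard description of $\ta{X}$ are quoted.

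\medskip
\noindent\emph{Notations and Conventions:}
\begin{itemize}
\item The ground field is $\mathbb{C}$ and sheaves are coherent.
\item For a torsion-free sheaf $\mc{A}$ of rank $s$ on a smooth variety, $\det\mc{A}$ is the line bundle $(\Lambda^s\mc{A})^{\vee\vee}$. An inclusion of $\mc{A}$ in a vector bundle $\mc{E}$ induces a non-zero map $\det\mc{A}\to\Lambda^s\mc{E}$.
\item For a nef class $P$ on a smooth projective variety of dimension $d$ we put $\mu_P(\mc{E})=c_1(\mc{E})\cdot P^{d-1}/\rk\mc{E}$. A torsion-free sheaf $\mc{E}$ is \emph{$\mu_P$-stable} if $\mu_P(\mc{A})<\mu_P(\mc{E})$ for all $\mc{A}\subset\mc{E}$ with $0<\rk\mc{A}<\rk\mc{E}$. On $X$ we write $\deg\mc{F}=c_1(\mc{F})\cdot H$.
\end{itemize}

\section{The geometric set-up}
From now on $(X,H)$ is a polarised smooth projective surface with $H^1(X,\mc{O}_X)=0$. We recall the description of its Hilbert square (see \cite{Fog}). There are morphisms
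\[X\xleftarrow{\ \pi_1,\,\pi_2\ }X\times X\xleftarrow{\ \sigma\ }\widetilde{X\times X}\xrightarrow{\ \pi\ }\ta{X},\]
where $\pi_1,\pi_2$ are the projections, $\sigma$ blows up the diagonal $\Delta$ with exceptional divisor $D$, and the flat double cover $\pi$ is the quotient by the involution exchanging the factors. Put $r_k=\pi_k\circ\sigma$. We view $U=(X\times X)\setminus\Delta$ also as an open subset of the blow-up and write $u\colon U\to\ta{X}$ for the restriction of $\pi$.

The divisor classes $L$ and $\delta$ on $\ta{X}$ satisfy $\pi^*L=r_1^*H+r_2^*H$ and $\pi^*\delta=D$. Thus $L$ is nef. As $-D$ is $\sigma$-ample, there is an $N_0$ such that $H_N:=NL-\delta$ is ample for $N\geq N_0$. These are the polarisations used in \cite{Wan}.

\begin{lem}\label{pic}
For every line bundle $\mc{M}$ on $\ta{X}$ there is a unique $\mc{G}\in\Pic X$ with $u^*\mc{M}\simeq(\mc{G}\boxtimes\mc{G})|_U$. It satisfies $c_1(\mc{M})\cdot L^3=3H^2\deg\mc{G}$.
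\end{lem}
\pf Since $H^1(X,\mc{O}_X)=0$ and $\Delta$ has codimension two, $\Pic U=\Pic(X\times X)=\Pic X\oplus\Pic X$ by \cite[Ex.\ III.12.6]{Har}. The two components of $u^*\mc{M}$ agree, because $u^*\mc{M}$ is invariant under the involution. This gives $\mc{G}$. With $g=c_1(\mc{G})$ we have $\pi^*c_1(\mc{M})=r_1^*g+r_2^*g+aD$ for some integer $a$. As $\sigma_*D=0$, the projection formula gives
\[2\,c_1(\mc{M})\cdot L^3=(\pi_1^*g+\pi_2^*g)\cdot(\pi_1^*H+\pi_2^*H)^3=6H^2\,(g\cdot H),\]
as claimed.\pfend

\section{Tautological bundles and their slopes}
The blow-up is the universal subscheme over $\ta{X}$, so the tautological sheaf of a sheaf $\mc{F}$ on $X$ is $\tamc{F}=\pi_*r_1^*\mc{F}$. Suppose that $\mc{F}$ is a vector bundle of rank $r$. Then $\tamc{F}$ is a vector bundle of rank $2r$. Over $u(U)$ the cover $\pi$ is \'etale, whence $u^*\tamc{F}\simeq(\pi_1^*\mc{F}\oplus\pi_2^*\mc{F})|_U$ and
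\begin{equation}\label{wedge}
u^*\Lambda^s\tamc{F}\simeq\bigoplus_{i+j=s}(\Lambda^i\mc{F}\boxtimes\Lambda^j\mc{F})|_U.
\end{equation}
In particular, Lemma \ref{pic} attaches $\det\mc{F}$ to $\det\tamc{F}$. If $\mc{A}\subset\tamc{F}$ has rank $s>0$ and $\mc{G}$ is attached to $\det\mc{A}$, we obtain
\begin{equation}\label{slopes}
\mu_L(\mc{A})-\mu_L(\tamc{F})=\frac{3H^2}{2s}\bigl(2\deg\mc{G}-s\,\mu_H(\mc{F})\bigr).
\end{equation}
By the following lemma these are the only slopes we have to compare.

\begin{lem}\label{perturb}
A $\mu_L$-stable vector bundle $\mc{E}$ on $\ta{X}$ is $\mu_{H_N}$-stable for all $N\gg0$.
\end{lem}
\pf Put $e=\rk\mc{E}$, $P=H_{N_0}$ and $t=N-N_0\geq0$, so that $H_N=tL+P$. Fix a divisor $B$ such that $\mc{E}^\vee(B)$ is globally generated. Then $\mc{E}\subset\mc{O}(B)^{\oplus m}$ for some $m$. For a subsheaf $\mc{A}\subset\mc{E}$ of rank $0<s<e$ set
\[\alpha=\frac{c_1(\mc{A})}{s}-\frac{c_1(\mc{E})}{e},\qquad\beta=B-\frac{c_1(\mc{E})}{e}.\]
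The number $se\,\alpha\cdot L^3$ is a negative integer, so $\alpha\cdot L^3\leq-1/e^2$. Taking $\Lambda^s$ of $\mc{A}\subset\mc{O}(B)^{\oplus m}$ yields a non-zero map $\det\mc{A}\to\mc{O}(sB)$. Hence $s(\beta-\alpha)$ is effective or zero. As $L$ and $P$ are nef,
\[\alpha\cdot H_N^3\leq-\frac{t^3}{e^2}+\beta\cdot(3t^2L^2P+3tLP^2+P^3).\]
The right hand side does not depend on $\mc{A}$ and is negative for $t\gg0$.\pfend

\section{Determinants of subsheaves of tautological bundles}
The next proposition brings the problem down to the surface.

\begin{prop}\label{key}
Let $\mc{F}$ be a vector bundle of rank $r$ on $X$, let $\mc{A}\subset\tamc{F}$ be a subsheaf of rank $s>0$, and let $\mc{G}$ be the line bundle attached to $\det\mc{A}$ by Lemma \ref{pic}. Then there are $0\leq i,j\leq r$ with $i+j=s$ such that
\[\Hom(\mc{G},\Lambda^i\mc{F})\neq0\qquad\text{and}\qquad\Hom(\mc{G},\Lambda^j\mc{F})\neq0.\]
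\end{prop}
\pf Pull back the non-zero map $\det\mc{A}\to\Lambda^s\tamc{F}$ along $u$. By (\ref{wedge}) we get a non-zero map
\[\varphi=(\varphi_{ij})\colon\ \mc{G}\boxtimes\mc{G}\longrightarrow\bigoplus_{i+j=s}\Lambda^i\mc{F}\boxtimes\Lambda^j\mc{F}\]
over $U$. Both sides are vector bundles on $X\times X$ and $\Delta$ has codimension two, so $\varphi$ extends to $X\times X$. By the K\"unneth formula,
\[\varphi_{ij}\in\Hom(\mc{G},\Lambda^i\mc{F})\otimes\Hom(\mc{G},\Lambda^j\mc{F}).\]
Choose $(i,j)$ with $\varphi_{ij}\neq0$.\pfend

\section{The cases of rank one and two}\label{seclow}
\begin{thm}[Wandel]\label{main}
Let $\mc{F}$ be a torsion-free sheaf of rank one or a $\mu_H$-stable vector bundle of rank two on $X$, with $c_1(\mc{F})\neq0$. Then $\tamc{F}$ is torsion-free and $\mu_{H_N}$-stable for all $N\gg0$.
\end{thm}
\pf First let $\mc{F}$ be locally free, of rank $r\leq2$ and slope $\mu$. For $0\leq k\leq r$ the bundle $\Lambda^k\mc{F}$ is $\mc{O}_X$, $\mc{F}$ or $\det\mc{F}$, so it is stable of slope $k\mu$. Hence a line bundle $\mc{G}$ with a non-zero map to $\Lambda^k\mc{F}$ satisfies
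\begin{equation}\label{bound}
\deg\mc{G}\leq k\mu,\quad\text{with equality only if }k\in\{0,r\}\text{ and }\mc{G}\simeq\Lambda^k\mc{F}.
\end{equation}
Let $\mc{A}\subset\tamc{F}$ have rank $0<s<2r$, and take $\mc{G}$, $i$, $j$ from Proposition \ref{key}. Adding (\ref{bound}) for $k=i$ and $k=j$ gives
\[2\deg\mc{G}\leq s\mu.\]
Since $0<i+j<2r$, equality would force $\{i,j\}=\{0,r\}$ and $\mc{O}_X\simeq\mc{G}\simeq\det\mc{F}$, contrary to $c_1(\mc{F})\neq0$. So $\tamc{F}$ is $\mu_L$-stable by (\ref{slopes}), and Lemma \ref{perturb} applies.

If $\mc{F}$ is only torsion-free, it agrees with the line bundle $\mc{F}^{\vee\vee}$ outside a finite set. The fibres of $r_1$ are surfaces and its source and target are smooth, so $r_1$ is flat. Thus $\tamc{F}$ is a subsheaf of the stable bundle $\ta{(\mc{F}^{\vee\vee})}$, and the two agree outside a subset of codimension two. They have the same rank and slope, so $\tamc{F}$ is torsion-free and stable as well.\pfend

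\section{The case of higher rank}\label{sechigh}
In higher rank $\Lambda^k\mc{F}$ need not be stable. This is overcome by choosing the component $\varphi_{ij}$ with more care. We recover the theorem of \cite{Sta} for Hilbert squares of regular surfaces.

\begin{thm}
Let $\mc{F}\not\simeq\mc{O}_X$ be a $\mu_H$-stable vector bundle on $X$ of any rank $r$. Then $\tamc{F}$ is $\mu_{H_N}$-stable for all $N\gg0$.
\end{thm}
\pf Put $\mu=\mu_H(\mc{F})$. Statement (\ref{bound}) still holds if the non-zero map $\mc{G}\to\Lambda^k\mc{F}$ takes decomposable values on a dense open set. This is clear for $k\in\{0,r\}$. For $0<k<r$ the map determines a saturated subsheaf $\mc{F}'\subset\mc{F}$ of rank $k$. It factors through $\det\mc{F}'$ outside the finite set where $\mc{F}'$ is not a subbundle, hence everywhere. So $\deg\mc{G}\leq\deg\mc{F}'<k\mu$.

Let $\mc{A}\subset\tamc{F}$ have rank $0<s<2r$, and let $\mc{G}$ and $\varphi$ be as in the proof of Proposition \ref{key}. By symmetry the projections of $u^*\mc{A}$ to $\pi_1^*\mc{F}$ and $\pi_2^*\mc{F}$ have the same generic rank $j$, and therefore $j>0$. Put $i=s-j$. At each point $(x,y)$ of a dense open set $V\subset U$, the fibre of $u^*\mc{A}$ is a subspace of $\mc{F}(x)\oplus\mc{F}(y)$ with a basis
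\[(v_1,0),\dots,(v_i,0),\ (v_1',w_1),\dots,(v_j',w_j),\]
where $w_1,\dots,w_j$ are linearly independent. The image of $\varphi_{ij}$ at $(x,y)$ is then spanned by
\[(v_1\wedge\dots\wedge v_i)\otimes(w_1\wedge\dots\wedge w_j)\neq0.\]
Fix $(x,y)\in V$. Restricting $\varphi_{ij}$ to $X\times\{y\}$ and applying a general linear form on $\Lambda^j\mc{F}(y)$ gives a non-zero map $\mc{G}\to\Lambda^i\mc{F}$ with decomposable values on a dense open set. Restricting to $\{x\}\times X$ likewise gives such a map $\mc{G}\to\Lambda^j\mc{F}$. Hence $2\deg\mc{G}\leq s\mu$ as before.

Suppose that equality holds. Then $(i,j)=(0,r)$ and $\mc{O}_X\simeq\mc{G}\simeq\det\mc{F}$, so $\mu=0$. The image of $\varphi_{1,r-1}$ at $(x,y)$ is spanned by
\[\sum_{k=1}^r(-1)^{k-1}\,v_k'\otimes(w_1\wedge\dots\wedge\widehat{w_k}\wedge\dots\wedge w_r).\]
For general $(x,y)$ this is non-zero, because the projection to $\pi_1^*\mc{F}$ is non-zero. By the K\"unneth formula $\mc{F}$ has a non-zero section. Being stable of slope zero, it is isomorphic to $\mc{O}_X$, a contradiction. We conclude by (\ref{slopes}) and Lemma \ref{perturb}.\pfend

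\end{document}
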